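\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\epsilon}
\newcommand{\po}{\varpi}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\pf}{\noindent{\sc Proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Exactness of the Sternberg-Weinstein approximation\\ of Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
O.~Maspfuhl showed that a Hamiltonian on a Poisson manifold, critical and nondegenerate along a Lagrangian submanifold $X$ of a symplectic leaf, determines gravitational, Yang-Mills and scalar fields on $X$, and with them an approximating system of Wong type.

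We study when this approximation is exact, that is, equivalent to the original system near $X$. Let the system be analytic, $X$ closed of dimension at least two, and the gauge group compact and connected. For an open and dense set of Riemannian metrics and connections, and for all scalar fields, we prove that the approximation is exact as soon as it is formally so. No arithmetic condition is needed. For arbitrary fields, signature and transverse Lie algebra, we obtain the same conclusion under a condition of Bruno type. In a family of examples this condition is also necessary.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Our aim is to decide when a Hamiltonian system on a Poisson manifold is a classical particle in a gauge field, rather than merely approximated by one. Sternberg \cite{Sternberg} and Weinstein \cite{Weinstein} wrote the equations of Wong \cite{Wong} as a Hamiltonian system on $T^*P/G$, where $P$ is a principal $G$-bundle. The main theorem of Maspfuhl \cite{M} goes in the other direction. To a system $(Z,\po,H)$ which is critical along a Lagrangian submanifold $X$ of a leaf, it attaches a metric, a connection, scalar fields, and the system $(Z',\po',H')$ of a particle moving in these fields. That theorem concerns the first jet of $\po$ and the second jet of $H$, and it does not compare the two systems any further. Here we turn it into a normal form theorem.

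For the Poisson structure alone, linearization has been much studied: at a point \cite{Conn}, around a leaf \cite{Vorobjev,CM}, and around a Lagrangian submanifold \cite{Smilde}. Including the Hamiltonian adds infinitely many formal obstructions. It also raises a convergence problem, since one has to invert the derivative along the Wong flow. The closest result that I know is due to de la Llave and Saprykina \cite{LS}, who proved convergence when $Z$ is symplectic and $X$ is a flat torus. We allow curved metrics, nonabelian gauge fields and nonlinear Poisson structures.

The paper is arranged as follows. Section 1 recalls the approximation and describes the formal obstructions. Section 2 defines an open and dense class of metrics and connections. Section 3 studies the horseshoe that these fields produce for particles of small charge. Section 4 contains the main result, theorem \ref{main}: {\it for these fields, an analytic system whose formal obstructions vanish is analytically equivalent to its approximation in a full neighborhood of $X$}. Convergence is first obtained on the unstable lamination of the horseshoe. It then spreads to all directions, because the Taylor coefficients are polynomials on the fibers. Section 5 treats arbitrary fields under a small divisor condition (theorem \ref{bruno}). It recovers the theorem of \cite{LS}, and shows that convergence is false if no hypothesis on the approximation is made.

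Several ideas are borrowed. Polynomial inequalities were applied to normal forms by P\'erez-Marco \cite{PM}. The use of hyperbolicity in canonical perturbation theory goes back to \cite{LMM}. Our condition (G2) is akin to the non-integrability condition of Tsujii and Zhang \cite{TZ}, and the halving of a doubling index in lemma \ref{remez} is in the spirit of \cite{LM}. The iteration of section 5 is Bruno's \cite{Bruno}; small divisors attached to a compact submanifold also appear in \cite{GS}. We do not settle the case of non-generic Riemannian fields with compact gauge group that violate the small divisor condition, nor the equivalence of two systems neither of which is formally exact.

\subsection*{General Notation}

The Hamiltonian vector field of $f$ is $v_f=\po^\sharp df$. Positive constants $C,c$ may change from line to line, but do not depend on the degree $k$. A series $\sum_{k\ge1}\e^ka_k(z)$ {\it converges on} a set if $|a_k|\le C^k$ on that set, in finitely many charts. We use two classical facts.

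\begin{itemize}
\item[(P)] A polynomial of degree $\le k$, bounded by $1$ on a given real ball, is bounded by $\exp(Ck^2t)$ at complex points at distance $t$ from the ball, and by $C^k$ on any bounded complex set. If it is bounded by $1$ on a given open piece of a round sphere of positive dimension, it is bounded by $C^k$ on bounded parts of the complexified sphere.
\item[(S)] (Bernstein, see \cite{Siciak}.) Let $f$ be continuous on $[-1,1]^N$. Suppose that in each variable, the others being fixed in $[-1,1]$, $f$ extends holomorphically to the disc of radius $2$ with bound $1$. Then $f$ extends holomorphically, with bound $1$, to a polydisc about $0$ whose radius depends only on $N$.
\end{itemize}

\section{The approximation and its formal obstructions}

Throughout, $(Z,\po,H)$ is a real analytic Hamiltonian system, and $X$ is a closed connected analytic submanifold of dimension $n\ge1$, Lagrangian in a symplectic leaf $S$. We assume that $H$ and $dH$ vanish on $X$, and that the Hessian of $H|_S$ is nondegenerate on $TS|_X/TX$.

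\subsection{The approximated system}

\begin{theo} {\rm(\cite[section 3]{M})}
The conormal bundle $E_X$ of $X$ is a transitive Lie algebroid, with isotropy bundle $L_X=(TS)^0|_X$. Hence the normal bundle $Z'=E_X^*$ has a fiberwise linear Poisson structure $\po'$. The Hessian of $H$ determines a metric $\gamma$ on $X$ and a connection $\alpha:TX\to E_X$. In the resulting splitting $Z'=TX\oplus L_X^*\ni(p,q)$, half the Hessian reads
\[
H'=\tfrac12\gamma(p,p)+V(q),
\]
where $V$ is a field of quadratic forms on $L_X^*$.
\end{theo}

The form $V$ describes the scalar fields, and we allow it to be degenerate. Up to the factor $\frac12$, $(Z',\po',H')$ is the Einstein-Mayer system of \cite{M}; for $V=0$ it is the Wong system. We write $v$ for its vector field and $\Phi_t$ for its flow. The sign of $p$ is chosen so that $v$ projects to $\dot x=p$, and $y=(p,q)$ denotes the fiber variable.

An analytic tubular neighborhood lets us regard $\Theta=(\po,H)$ as defined near the zero section of $Z'$. Let $\mu_\e$ be fiber multiplication by $\e$, and set
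\[
\Theta^\e=(\po^\e,H^\e)=(\e\,\mu_\e^*\po,\ \e^{-2}\mu_\e^*H)=\sum_{k\ge0}\e^k\Theta_k,\qquad \Theta_k=(\po_k,H_k).
\]
Over any compact part of $Z'$ this family is analytic near $\e=0$, and $\Theta_0=(\po',H')$. Its flow is denoted by $\Phi^\e_t$.

\begin{defin}\rm
A germ of diffeomorphism $\phi$ along $X$ is {\it admissible} if it induces the identity on $X$ and on its normal bundle. The approximation is {\it exact} if $\phi^*\Theta=\Theta_0$ for some admissible analytic $\phi$. It is {\it formally exact} if for every $m$ there is an admissible smooth $\phi$ with $(\phi^*\Theta)^\e=\Theta_0+O(\e^m)$.
\end{defin}

\subsection{Formal equivalences}

Let $\V_k$ be the space of smooth vector fields on $Z'$ with $\mu_\e^*\eta=\e^k\eta$. Their base and fiber components are homogeneous polynomials in $y$ of degrees $k$ and $k+1$. Put
\[
\delta\eta={\rm L}_\eta\Theta_0=({\rm L}_\eta\po',\ \eta H').
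\]

\begin{lem}\label{formal}
Suppose that the approximation is formally exact and that $\Theta^\e=\Theta_0+O(\e^m)$. Then there are $\eta_k\in\V_k$ with $\delta\eta_k=-\Theta_k$ for $m\le k<2m$. For any such choice, the time-one flow $\phi$ of $\sum\eta_k$ satisfies $(\phi^*\Theta)^\e=\Theta_0+O(\e^{2m})$.
\end{lem}

\pf By assumption $\Theta^\e=\exp({\rm L}_\zeta)\Theta_0+O(\e^{2m})$, with $\zeta=\sum_{k\ge1}\e^k\zeta_k$ and $\zeta_k\in\V_k$. The operator $(\exp {\rm L}_\zeta-1)/{\rm L}_\zeta$ is invertible, so ${\rm L}_\zeta\Theta_0=O(\e^m)$. Hence the part $\zeta'$ of $\zeta$ of order $<m$ preserves $\Theta_0$. Multiplying on the right by $\exp(-{\rm L}_{\zeta'})$, we may assume $\zeta=O(\e^m)$. Then $\Theta^\e=\Theta_0+\delta\zeta+O(\e^{2m})$. The last assertion follows from the same expansion. \qed

Formal exactness is thus the vanishing of successive classes in the cokernel of $\delta$, and it does not depend on the choices made on the way. If it holds, iteration of the lemma gives a {\it formal equivalence} $\hat\phi$, with $\hat\phi^*\Theta=\Theta_0$. In a local trivialization,
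\[
\hat\phi_\e=\mu_\e^{-1}\hat\phi\,\mu_\e:\ (x,y)\longmapsto (x,y)+\sum_{k\ge1}\e^k\phi_k(x,y),
\]
where $\phi_k$ is smooth and has the same polynomial form as an element of $\V_k$.

\begin{lem}\label{fiber}
If $\hat\phi_\e$ converges on a compact set containing a ball of fixed radius in every fiber, then the approximation is exact.
\end{lem}

\pf By (P), the series converges for real $x$ and complex $|y|\le1$. For small $\e$, its sum $\phi_\e$ is continuous and holomorphic on the fibers. Near the zero section, $\phi_\e=\Phi^\e_{-1}\circ\phi_\e\circ\Phi_1$, because both sides are holomorphic in $\e$ with the same expansion.

Fix a small $\e>0$. Since $x'=x\circ\Phi_1=x+p+O(|y|^2)$, the functions $(x,x',q)$ are analytic coordinates near a point of $X$. For real $x$, the map $\phi_\e$ is holomorphic and bounded in $(x',q)$. For real $x'$, the identity above shows that it is holomorphic and bounded in $(x,q)$. By (S) it is analytic, and so is $\hat\phi$. \qed

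\section{Generic gravitational and Yang-Mills fields}

In sections 2--4 we assume that $n\ge2$, that $\gamma$ is Riemannian, and that $E_X=TP/G$ for a principal bundle $P\to X$ with compact connected group $G$. Then $L_X^*=\mathfrak g^*(P)$, and an invariant scalar product gives a Casimir function $|q|^2$ of $\po'$.

\subsection{Two conditions along homoclinic geodesics}

The unit sphere bundle $SX=\{q=0\}$ is invariant in the energy level $\{H'=\frac12\}$, and carries the geodesic flow. Along it, and modulo $v$, the linearized flow acts on pairs $\xi=(\zeta,\kappa)$. Here $\zeta=(J,\nabla_tJ)$ is a normal variation of the geodesic and $\kappa$ is a variation of the charge. With a suitable sign convention for the curvature $F$ of $\alpha$,
\begin{equation}\label{jacobi}
\nabla_t\kappa=0,\qquad \nabla_t^2J+R(J,\dot x)\dot x=\langle\kappa,F(\dot x,\cdot)\rangle^\sharp .
\end{equation}
These equations do not involve $V$, which is quadratic in $q$.

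Let $\mathcal A$ be the space of smooth connections on $P$. Let $\mathcal M$ be the open set of smooth Riemannian metrics having a hyperbolic closed geodesic $\Gamma$ with a transverse homoclinic orbit. Given such a $\Gamma$, choose a point $z_0\in SX$ on it, over $x_0\in X$, and a hypersurface $Y\ni x_0$ transverse to $\Gamma$. Let $T_0$ be the return map along $\Gamma$ to the section $\{x\in Y\}$ of the energy level. Let $W^u,W^s\subset SX$ be the local invariant manifolds of $z_0$ in this section, and $\lambda_1,\dots,\lambda_{n-1}$ the multipliers of modulus $<1$.

A {\it bounded family} is a $C^\infty$-bounded sequence $(\xi_k)_{k\in\mathbb Z}$ of fields $\xi_k=(\zeta_k,\kappa_k)$ along $W^u$ such that $\xi_{k+1}\circ T_0=DT_0\,\xi_k$.

\begin{defin}\label{generic}\rm
A pair $(\gamma,\alpha)\in\mathcal M\times\mathcal A$ is {\it generic} if, for some $\Gamma$, there are transverse homoclinic points $b_1,\dots,b_r\in W^u$ with the following properties.
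\begin{itemize}
\item[(G1)] For some integer $\nu$ with $\max|\lambda_i|^\nu<\min|\lambda_i|$, one has $\lambda^\beta\ne\lambda^{\beta'}$ for all multi-indices $\beta\ne\beta'$ with $|\beta|\le\nu$. Moreover, in the complex eigencoordinates that linearize $T_0$ on $W^u$ and on $W^s$, no coordinate vanishes on the orbit of $b_1$.
\item[(G2)] Zero is the only bounded family for which every vector $\xi_k(b_j)$ has a bounded forward orbit under (\ref{jacobi}).
\end{itemize}
\end{defin}

The first part of (G1) excludes resonances. So the linearizing coordinates exist, depend continuously on $\gamma$, and are analytic if $\gamma$ is (Poincar\'e, Sternberg \cite{Contractions}). The definition does not depend on $z_0$, on $Y$, or on the size of $W^u$. Each $b_j$ may be replaced by a backward iterate.

We shall use the following consequence of the chain rule and interpolation. Let $f$ map a ball into itself with $|Df|\le\rho<1$, let $Q$ be a smooth matrix function, and put $\|\xi\|_N=\sup|\xi|+\sup|D^N\xi|$. If $\rho^N\sup|Q|\le\frac14$, then
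\begin{equation}\label{LY}
\|Q\cdot\xi\circ f\|_N\le\tfrac12\|\xi\|_N+C_N\sup|\xi|.
\end{equation}
The constant is uniform for $f$ and $Q$ in $C^\infty$-bounded sets.

\subsection{Openness and density}

\begin{prop}\label{dense}
The generic pairs form a $C^\infty$-open and dense subset of $\mathcal M\times\mathcal A$.
\end{prop}

\pf {\it Openness.} Condition (G1) amounts to finitely many inequalities. Suppose that (G2) fails along a sequence of pairs tending to $(\gamma,\alpha)$. Normalize the offending families so that $\sup_k\sup|\xi_k|=1$, and shift the index so that $\sup|\xi_0|\ge\frac12$. By (\ref{LY}) they are uniformly bounded in $C^\infty$, so a subsequence tends to a nonzero bounded family. The vectors at $b_j$ with bounded forward orbit form the center-stable subspace, which has codimension $n-1$ and depends continuously on the fields. Hence (G2) fails in the limit.

{\it Density of} (G1). By \cite{KT}, a small perturbation of the metric puts the linear return map in any given open dense conjugation-invariant set of symplectic matrices. This gives the condition on the multipliers.

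Homoclinic geodesics accumulate only on $\Gamma$ and have isolated crossings. So, given finitely many of them, each has an arc which is the only part of their union in some small ball disjoint from $\Gamma$. A forcing term in the Jacobi equation, supported in such an arc, can change $(J,\nabla_tJ)$ at the exit by any vector: apply the Jacobi operator to a cut-off of the desired Jacobi field.

If $\varphi$ is supported in the ball and vanishes on the arc, the variation $\exp(2t\varphi)\gamma$ produces the forcing term $\nabla\varphi$, which is an arbitrary normal field. We can therefore displace the unstable manifold at the exit in any direction, and so move the orbit of $b_1$ in any direction within $W^s$. The same holds for $W^u$. This gives the rest of (G1).

{\it Density of} (G2). Fix $\gamma$ and $b_1$ satisfying (G1). Suppose that $\xi_0$ vanishes to order $N$ at $z_0$. Then so does each $\xi_{-k}$, and $|\xi_0|\le C_N(C\rho^N)^k$, where $\rho<1$ is the contraction rate of $T_0^{-1}$ on $W^u$. For large $N$ this forces $\xi_0=0$. Hence bounded families are determined by a finite jet, and form a space $\mathcal J$ of finite dimension. Since $\kappa$ is transported isometrically, going back in time also shows that $|\kappa_k|$ is a constant, independent of $k$ and of the point.

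Consider first a family with $\kappa=0$. It has bounded backward orbits, so it is tangent to $W^u$. In linearizing coordinates $u$, the map $T_0$ multiplies the coefficient of $u^\beta\partial_i$ by $\lambda^\beta/\lambda_i$. Thus only terms with $|\lambda^\beta|=|\lambda_i|$ occur in the Taylor series of $\zeta_0$, and these have $|\beta|\le\nu$. Their sum generates a bounded family with the same jets, so it equals $\zeta_0$. If the forward orbits of all $\zeta_k(b_1)$ are bounded, these vectors vanish. Then $\zeta_0(\lambda^kb_1)=0$ for all $k\ge0$, and (G1) gives $\zeta_0=0$.

Now take $r>\dim\mathcal J$ points $b_j$ on distinct transverse homoclinic orbits, with arcs as above. Shrink $W^u$ and move the $b_j$ back, so that the balls do not affect $T_0$ near $W^u$ and the arcs lie in the future of the $b_j$. In coordinates $(t,x^i)$ in which an arc is $\{x^i=0\}$, add to $\alpha$ a cut-off of $\sum x^ia_i(t)\,dt$, with $a_i(t)\in\mathfrak g$. Parallel transport along the arc is unchanged, while the forcing term in (\ref{jacobi}) changes by an arbitrary linear function of $\kappa$. Forward boundedness of $\xi_0(b_j)$ therefore takes the form
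\[
\ell_j(\xi_0(b_j))+B_j\kappa_0(b_j)=0\in\R^{n-1},
\]
where $\ell_j$ is fixed and the small linear maps $B_j$ can be chosen freely. The solutions $(\xi,B)$ with $\xi\in\mathcal J$ and $\kappa\ne0$ form a manifold of codimension $r(n-1)>\dim\mathcal J$. Its projection to the space of the $B_j$ has measure zero. Any choice outside this projection gives (G2). \qed

\begin{remark}\rm
Contreras \cite{Contreras} proved that on every closed manifold of dimension at least two, the metrics whose geodesic flow has a nontrivial hyperbolic basic set are $C^2$-open and dense. These metrics belong to $\mathcal M$. Hence, for every $X$ and $P$, the generic pairs are $C^\infty$-open, and are dense among all pairs for the $C^2$ topology on metrics and the $C^\infty$ topology on connections. By openness, the analytic generic pairs are dense too. \hfill$\lozenge$
\end{remark}

\section{The horseshoe for small charges}

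We return to the analytic system and assume that $(\gamma,\alpha)$ is generic. We show that (G1) makes the horseshoe thick enough to control polynomials, and that (G2) makes the linearized conjugacy equation coercive on it.

\subsection{Unstable and stable discs}

A Lagrangian subspace transported by a geodesic flow meets the vertical only at isolated times \cite{Paternain}. We can therefore choose $z_0$, and an analytic $Y$ orthogonal to $\Gamma$, so that $S_{x_0}X$ is transverse to $W^u$.

On the section take analytic coordinates $(w,u,q)$, with $q$ written in an orthonormal frame, such that $W^u=\{w=q=0\}$ and $W^s=\{u=q=0\}$. Use norms adapted to the eigenvectors. Fix $\rho$ slightly larger than $\max|\lambda_i|$, and $A_0$ slightly larger than $1/\min|\lambda_i|$, so that
\[
\rho^\nu A_0<1 .
\]
Let $\D\subset\C^{n-1}$ be a small ball about $0$, and $\D'=\overline{\rho\D}\cap\R^{n-1}$. For $1\le j\le r$, let $T_j$ be the transition map from the box $\{w,u\in\D\}$ to itself that follows $\Gamma$ for many turns, then the excursion of $b_j$, and then $\Gamma$ for many turns. We move $b_j$ back to the start of this route.

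Let $\U_s$ be the set of {\it unstable discs} $W(u)=(w(u),u,q(u))$. By this we mean that $W$ is holomorphic on $\D$ and real at real points, and that
\[
w(\D)\subset\overline\D,\qquad |Dw|\le1,\qquad |Dq|\le C_0s,\qquad |q|\le s\ \text{ at real points}.
\]
These sets are compact for locally uniform convergence, and decrease to $\U_0$ as $s\to0$. {\it Stable discs} are defined by exchanging $w$ and $u$.

\begin{lem}\label{graph}
One can choose $C_0$, $\D$, the $T_j$ and $A\ge A_0$ so that the following holds for small $s$. For $W\in\U_s$ and $0\le j\le r$, the part of $W$ in the domain of $T_j$ is mapped onto a disc $W_j\in\U_s$:
\[
T_j\circ W\circ f=W_j .
\]
Here $f=f_{W,j}:\D\to\rho\D$ is a holomorphic embedding, real at real points, with $|Df|\le\rho$ and $|(Df)^{-1}|\le A$. For $j=0$ one has $|(Df)^{-1}|\le A_0$. Both $f$ and $W_j$ depend continuously on $W$. The same holds for stable discs and the maps $T_j^{-1}$.
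\end{lem}

\pf For $s=0$ this is the graph transform together with the inclination lemma \cite[chapter 6]{KH}. The estimates involved hold equally in a small complex box.

Now put $q=s\tilde q$. As $s\to0$, the map $T_j$ tends to the skew product $\tilde q\mapsto U_j\tilde q$ over its restriction to $q=0$, where $U_j$ is parallel transport. Regard $U_j$ along a disc as a function of the final coordinate $u$. It is orthogonal at real points. Its derivative is bounded by a constant $C_1$ independent of $\D$ and of the number of turns, because the orbits involved approach each other exponentially in the past. The slope bound $C_0$ for $\tilde q$ is thus replaced by at most
\[
(1+C\operatorname{diam}\D)\rho C_0+C_1(1+C_0\operatorname{diam}\D).
\]
This is less than $C_0$ if $C_0$ is large and $\D$ is small. The strict inequalities persist for small $s$, and $|q|$ is conserved at real points. \qed

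For a word $\mathbf j=j_1\dots j_k$, write $W_{\mathbf j}$ for the iterated image and $f_{W,\mathbf j}=f_{W,j_1}\circ f_{W_{j_1},j_2}\circ\cdots$. Each infinite word, or {\it itinerary}, determines one point of $\D'$, the intersection of the nested sets $f_{W,\mathbf j}(\D)$. This point depends continuously on $W$. Let $K_W$ be the compact set of all these points.

\subsection{Thickness}

The next two lemmas hold for stable discs as well, with the same proofs.

\begin{lem}\label{zariski}
If $W\in\U_0$, a holomorphic function on $\D$ that vanishes on $K_W$ is zero.
\end{lem}

\pf Suppose $h\ne0$ vanishes on $K_W$. Replacing $h$ by a derivative, we may assume that $dh\neq0$ at some point of $K_W$. Points whose itinerary ends in zeros are dense in $K_W$. After composing with some $f_{W,\mathbf j}$, we may thus assume that $h$ is bounded and that $dh\ne0$ at the point with itinerary $0^\infty$.

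Let $h_k=h\circ f_{W,0^k}$ and $M_k=\sup_\D|h_k|$. Cauchy's inequality gives $M_k\ge cA_0^{-k}$. Hence $M_{k+1}\ge\rho^\nu M_k$ for infinitely many $k$. Along these, a subsequence of $h_k/M_k$ tends to a function $h_*$ with $|h_*|\le1$ and $\sup_{\rho\D}|h_*|\ge\rho^\nu$. By Schwarz's lemma, $h_*$ vanishes at $0$ to order at most $\nu$.

Since $W_{0^k}\to W^u$, the function $h_*$ vanishes on $K_{W^u}$, which contains the backward orbit of $b_1$. Write $h_*=\sum c_\beta u^\beta$ in linearizing coordinates. Then $\sum c_\beta b_1^\beta(\lambda^\beta)^k=0$ for all large $k$. The terms with any given value of $\lambda^\beta$ must cancel separately, as one sees by taking the values in order of decreasing modulus. By (G1), $c_\beta=0$ for $|\beta|\le\nu$, a contradiction. \qed

For a bounded holomorphic $h\ne0$ on $\D$, put $I(h)=\log\sup_\D|h|-\log\sup_{\rho\D}|h|$.

\begin{lem}\label{remez}
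There are $s>0$ and $l$ such that, for all $W\in\U_s$ and all such $h$,
\[
\log\sup_{K_W}|h|\ \ge\ \log\sup_\D|h|-l\,I(h).
\]
\end{lem}

\pf We claim that there are $s$ and $l$ with the following property. For $W\in\U_s$ and plurisubharmonic $\varphi\le0$ on $\D$ with $\sup_{\rho\D}\varphi=-1$, some word $\mathbf j$ of length $k$, $1\le k\le l$, satisfies
\[
\sup\nolimits_{f_{W,\mathbf j}(\D)}\varphi>-k/2 .
\]
Otherwise, let $s\to0$ and $l\to\infty$ and pass to a limit, in $L^1_{loc}$ for $\varphi$. We obtain $W\in\U_0$ and $\varphi\not\equiv-\infty$ with $\varphi\le-k/2$ on $f_{W,\mathbf j}(\D)$ for all words of every length $k$. These sets contain a ball of radius $cA^{-k}$ about each point of $K_W$. So the Lelong number of $\varphi$ is at least $1/(2\log A)$ on $K_W$. By Siu's theorem \cite{Siu}, the set where this inequality holds is a proper analytic subset of $\D$. This contradicts lemma \ref{zariski}.

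For nonconstant $h$, apply the claim to $\varphi=(\log|h|-\log\sup_\D|h|)/I(h)$. As the letters of $\mathbf j$ are added one at a time, the supremum of $\varphi$ drops by less than $\frac12$ at some step. This is not the first step. Let $f$ be the map belonging to the letters before that step. Since the next map takes values in $\rho\D$,
\[
I(h\circ f)\le\tfrac12I(h),\qquad \log\sup_\D|h\circ f|\ge\log\sup_\D|h|-\tfrac l2I(h).
\]
Repeat the argument with $h\circ f$ and the new disc. The total loss is at most $l\,I(h)$, and the domains shrink to a point of $K_W$. \qed

\subsection{The linearized conjugacy equation}

Let $\W_s$ be the set of discs having an infinite chain of predecessors in $\U_s$ under the operations $W\mapsto W_j$. It is stable under these operations. A real point of the box with $|q|\le s$ and an infinite backward itinerary lies on a disc of $\W_s$. To see this, push forward the flat discs through its backward iterates and take a diagonal limit.

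For a smooth vector field $\xi$ on the section, put
\[
(L\xi)_{W,j}=(\xi\circ T_j-DT_j\,\xi)\circ W\circ f_{W,j}.
\]
From now on, $\|\xi\|_N$ and $\|L\xi\|_N$ denote the suprema, over $W\in\W_s$ and $j$, of the norms of $\xi\circ W$ and $(L\xi)_{W,j}$ on $\D'$.

\begin{prop}\label{coercive}
There are $s>0$, $N$ and $C$ such that $\|\xi\|_N\le C\|L\xi\|_N$ for all $\xi$.
\end{prop}

\pf Every disc of $\W_s$ has a predecessor in $\W_s$. So (\ref{LY}) gives, for all large $N$ and uniformly in $s$,
\[
\|\xi\|_N\le C_N(\sup|\xi|+\|L\xi\|_N),
\]
the supremum being taken on the sets $W(\D')$. If the proposition fails, there are $s_i\to0$ and fields $\xi^i$ with $\sup|\xi^i|=1$ and $\|L\xi^i\|_N\to0$ for every $N$. They are bounded in every norm $\|\cdot\|_N$.

For each $i$ choose a disc on which $|\xi^i|$ exceeds $\frac12$ somewhere. Choose a chain of its predecessors, and take all successors of these. A diagonal limit gives a connected tree of discs $W\in\U_0$, in which every node has a predecessor and all its successors. It carries a $C^\infty$-bounded collection of fields $\xi_W=(\zeta_W,\kappa_W)$ on $\D'$, not all zero, with
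\[
\xi_{W_j}=Q_{W,j}\cdot\xi_W\circ f_{W,j},\qquad Q_{W,j}=DT_j\circ W\circ f_{W,j}.
\]
As in proposition \ref{dense}, $|\kappa_W|$ is one constant on the whole tree.

Suppose that this constant is nonzero. We have $W_{0^i}\to W^u$. Along a subsequence, the limits $\xi_k=\lim_i\xi_{W_{0^{i+k}}}$ exist and form a nonzero bounded family. The fields are bounded along the itineraries $j0^\infty$, so every $\xi_k(b_j)$ has a bounded forward orbit. This contradicts (G2).

Hence $\kappa=0$. At a point of $K_W$, the vector $\zeta_W$ has a bounded orbit in both time directions, so it vanishes by hyperbolicity. By lemma \ref{zariski}, we reach a contradiction once we know that $\zeta_W$ extends holomorphically to $\D$.

Write $\zeta_W=Q^{(k)}\cdot\zeta^{(k)}\circ f^{(k)}$, where $\zeta^{(k)}$ is the field on the $k$-th predecessor. Replace $\zeta^{(k)}$ by its Taylor polynomial $P_k$ of degree $N-1$ at $f^{(k)}(0)$. This gives a sequence of holomorphic functions on $\D$. For the one-step data $Q$ and $f$, the function $Q\cdot P_{k+1}\circ f-P_k$ is uniformly bounded on $\D$ and vanishes to order $N$ at $f^{(k)}(0)$. Consecutive terms of the sequence therefore differ by at most $C_N(C\rho^N)^k$. For large $N$ the sequence converges on $\D$, and by the same estimate its limit on $\D'$ is $\zeta_W$. \qed

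\section{Exactness for generic fields}

A formal equivalence is not unique, since it can be composed with a divergent time shift that depends on the energy and the Casimirs. We first fix this freedom and separate the time from the orbits.

\subsection{Normalization}

For $z=(x,p,q)$ with $p\ne0$, and a nearby point $z'$ over $x'$, let
\[
\theta(z,z')=|p|^{-2}\gamma(p,\exp_x^{-1}x').
\]
At $z'=z$ this function vanishes, and its derivative in $z'$ along $v$ is $1$.

For $e$ near $\frac12$ and a small coadjoint orbit $O$, the set $M_{e,O}=\{H'=e,\ q\in O(P)\}$ is a compact connected energy level in a symplectic leaf. It is fibred by round spheres in $p$. Let $\langle\cdot\rangle$ be the mean on it, formed from the round measure, the invariant measure on $O$, and the volume of $X$.

\begin{lem}\label{normal}
If the approximation is formally exact, there is a formal equivalence with $\langle\theta(z,\hat\phi_\e z)\rangle=0$ on every $M_{e,O}$. Moreover, on $\{p\ne0\}$ there is a unique formal decomposition
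\[
\hat\phi_\e(z)=\Phi^\e_{g(z)}(\psi_\e(z)),\qquad \theta(z,\psi_\e z)=0,\qquad g=\sum_{k\ge1}\e^kg_k .
\]
The coefficients $\psi_k$ of $\psi_\e$ are such that $|p|^{4k}\psi_k$ has components which are homogeneous polynomials in $y$ of degree at most $5k+1$.
\end{lem}

\pf The coefficient of $\e^k$ in $|p|^2\theta(z,\hat\phi_\e z)$ is a homogeneous polynomial of degree $k+1$ that vanishes for $p=0$. Its spherical mean is a polynomial in $|p|^2$ and $q$, divisible by $|p|^2$. Divide, substitute $|p|^2=2(e-V(q))$, and average over $O$ and $X$. The result is a polynomial $\tau(e,q)$, invariant in $q$, with $\tau(H',q)$ homogeneous of degree $k-1$.

Invariant polynomials in $q$ are Casimirs, so $\tau(H',q)v\in\V_k$ is Hamiltonian and preserves $H'$. Composing $\hat\phi$ with the time-one flow of $-\tau v$ removes the mean at order $k$ and does not change lower orders. Induction gives the first assertion.

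The equation for $g$ has the form $g=|p|^{-2}\sum a_{il}\,g^i\e^l$, where the $a_{il}$ are polynomials in $y$ and $i+2l\ge2$. It has a unique solution, and by induction $|p|^{4k-2}g_k$ is a polynomial. Hence so is $|p|^{4k}\psi_k$. The construction commutes with dilations, so the components of $\psi_k$ are homogeneous of degree $k$ or $k+1$. \qed

Note that $\psi_\e(z)$ is obtained from $\psi_\e(\Phi_tz)$ by applying $\Phi^\e_{-t}$ and then sliding along the flow to $\{\theta(z,\cdot)=0\}$. Thus
\begin{equation}\label{transport}
\psi_\e(z)=\mathcal R(t,\e,z,\psi_\e(\Phi_tz))
\end{equation}
with $\mathcal R$ analytic. In particular, convergence of $\psi_\e$ propagates along orbit segments of bounded length.

\subsection{The normal form theorem}

\begin{theo}\label{main}
Let $(Z,\po,H)$ and $X$ be as in section 1, with $\dim X\ge2$ and $E_X\cong TP/G$ for a compact connected group $G$. Suppose that the metric and the connection defined by $H$ belong to the open set of definition \ref{generic}. The scalar fields may be arbitrary. Then the following are equivalent:
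\begin{itemize}
\item[(i)] the approximation is formally exact;
\item[(ii)] near $X$ there is an admissible smooth Poisson diffeomorphism $\phi:Z'\to Z$ with $H\circ\phi=H'$;
\item[(iii)] there is such a $\phi$ which is analytic.
\end{itemize}
\end{theo}

\pf Only (i)$\Rightarrow$(iii) needs proof. Take $\hat\phi$, $\psi$ and $g$ as in lemma \ref{normal}.

{\it Step 1: the unstable lamination.} Identify the sections $\{x\in Y,\ H^\e=\frac12\}$ with one another by rescaling $p$. Let $T_j^\e$ be the transition maps of $\Phi^\e$; they are analytic in $\e$ and in the point. Sliding $\psi_\e$ to the section gives a formal map ${\rm Id}+\xi$, $\xi=\sum_{k\ge1}\e^k\xi_k$, which conjugates each $T_j$ to $T_j^\e$. That is,
\[
\xi\circ T_j-DT_j\,\xi=T_j^\e\circ({\rm Id}+\xi)-T_j-DT_j\,\xi .
\]
Apply proposition \ref{coercive} to each coefficient, and use that $C^N(\D')$ is a Banach algebra. The series $a=\sum\|\xi_k\|_N\e^k$ is then majorized, coefficient by coefficient, by $\sum_{i+2l\ge2}C^{i+l}a^i\e^l$. The corresponding equation has a convergent solution by the implicit function theorem. Hence $a$ converges. Sliding back, $\psi_\e$ converges on the union of the sets $W(\D')$, $W\in\W_s$. We decrease $s$ so that lemma \ref{remez} applies too.

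{\it Step 2: the spheres over $Y$.} Let $S_{x,q}$ be the sphere $\{p:H'=\frac12\}$. As $S_{x_0,0}$ is transverse to $W^u$, a fixed iterate of $T_0^{-1}$ maps a piece of its complexification onto a stable disc. The same holds for $S_{x,q}$ when $x\in Y$ is near $x_0$ and $q$ is small. Call this disc $W$, and let $\sigma$ be the resulting parametrization of the piece by $\D$.

The points of $W(K_W)$ have infinite backward itineraries. By step 1 and (\ref{transport}), $|\psi_k|\le C^k$ on $\sigma(K_W)$. On $S_{x,q}$, each component $\Pi$ of $\psi_k$ is a polynomial of degree at most $5k+1$. If it is nonzero, (P) gives $I(\Pi\circ\sigma)\le Ck$. Lemma \ref{remez} and (P) now yield
\[
\sup_{S_{x,q}}|\Pi|\le C^k\sup_\D|\Pi\circ\sigma|\le C^k\sup_{K_W}|\Pi\circ\sigma|\le C^k,
\]
uniformly in $(x,q)$.

{\it Step 3: all spheres.} The orbits crossing $Y$ near $z_0$ fill an open piece of every $S_{x,q}$ with $x$ in a neighborhood $U$ of $x_0$ and $q$ small. By (\ref{transport}) and (P), $\psi_\e$ converges on all these spheres. Every point of $X$ is joined to $U$ by a geodesic. By compactness, for all $x$ and small $q$, a piece of $S_{x,q}$ of fixed size reaches $U$ in bounded time. Repeating the argument and using homogeneity, we find that $\psi_\e$ converges on a set $\{\frac14\le H'\le1,\ |q|\le s'\}$.

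By lemma \ref{normal} and (P), the fiber derivatives of $\psi_\e$ converge there too. By (\ref{transport}), so do its derivatives along the fibers of $x\circ\Phi_t$. For small $t\ne0$ these two families of directions span the tangent space, since $x\circ\Phi_t=x+tp+O(t^2)$. Thus all first derivatives of $\psi_\e$ converge.

{\it Step 4: the time.} Restrict $e$ to a neighborhood of $\frac12$, and $O$ to a neighborhood of a fixed small regular orbit. We have $\psi_\e=\hat\phi_\e\circ\chi$ with $\chi(z)=\Phi_{-g(z)}(z)$. So the bivector $\chi^*\po'=\psi_\e^*\po^\e$ converges. The formal map $\chi$ preserves the symplectic leaves, and it changes their symplectic form $\omega$ into $\omega\pm dg\wedge dH'$. Hence the restriction of $dg$ to $M_{e,O}$ converges, and so does $g^0=g-\langle g\rangle$.

The function
\[
\Lambda(\e,t)=\big\langle\theta\big(z,\Phi^\e_{g^0+t}\,\psi_\e z\big)\big\rangle
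\]
is holomorphic and bounded near $(0,0)$, uniformly in $(e,O)$. It satisfies $\Lambda(0,0)=0$ and $\partial_t\Lambda(0,0)=1$. Our normalization says that $\Lambda(\e,\langle g\rangle)=0$, so $\langle g\rangle$ converges. Therefore $\hat\phi_\e$ converges on the union of these $M_{e,O}$, which contains a ball of fixed radius in every fiber. Lemma \ref{fiber} completes the proof. \qed

\begin{remark}\rm
The theorem fails for smooth systems. The Hamiltonian $H'+\exp(-H'^{-2})$ on $Z'$ is formally exact. However, on the leaf $q=0$ its shortest period at energy $e$ is not proportional to $e^{-1/2}$, as it is for $H'$. \hfill$\lozenge$
\end{remark}

\section{Arbitrary fields and small divisors}

We now keep only the assumptions of section 1. The metric may have any signature, and $E_X$ may be any transitive Lie algebroid. Let $B\subset Z'$ be the unit ball bundle of an auxiliary Euclidean metric.

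\subsection{A condition of Bruno type}

\begin{defin}\rm
The approximation satisfies {\it condition} (B) if, for some such $B$, there are an integer $a\ge1$ and a nondecreasing sequence $\Omega(k)\ge1$ such that $\sum_j2^{-j}\log\Omega(2^j)<\infty$ and every element of $\delta\V_k$ has a preimage $\eta\in\V_k$ with
\[
\|\eta\|_{C^0(B)}\le\Omega(k)\,\|\delta\eta\|_{C^a(B)} .
\]
\end{defin}

Only real norms occur here. The next lemma converts them into complex ones. Let $B_\sigma$ be the $\sigma$-neighborhood of $B$ in a complexification of $Z'$, and $|\cdot|_\sigma$ the supremum norm on it.

\begin{lem}\label{extend}
There are $c,C$ with the following property. Let $\eta\in\V_k$ and $0<\sigma\le ck^{-4}$. If $[v,\eta]$ extends holomorphically to $B_\sigma$, then $\eta$ extends to $B_{c\sigma}$, and
\[
|\eta|_{c\sigma}\le C\big(\|\eta\|_{C^0(B)}+|[v,\eta]|_\sigma\big).
\]
\end{lem}

\pf Let $M$ be the bracket on the right. Fix $z_0=(x_0,y_0)\in B$, and let $t$ be a small fixed multiple of $\sqrt\sigma$. Consider complex points within $O(t)$ of $z_0$. Both fields are polynomials of degree at most $k+2$ on the fibers, and $k^2t$ is bounded. By (P), $\eta$ is $O(M)$ at such points if $x$ is real, and $[v,\eta]$ is $O(M)$ if $|{\rm Im}\,x|\le c\sigma$.

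Introduce the coordinates
\[
\tilde x=\frac{x-x_0}{t^2},\qquad \tilde x'=\frac{x(\Phi_tz)-x(\Phi_tz_0)}{t^2},\qquad \tilde q=\frac{q-q_0}t .
\]
We have $\tilde x'=\tilde x+(p-p_0)/t+O(t)$, so they are holomorphic coordinates on the polydisc of radius $2$. On this polydisc, $\Phi_{t'}z$ stays within $O(t)$ of $z_0$ for $0\le t'\le t$, and its base point has imaginary part $O(t^2)$.

For real $\tilde x$, the field $\eta$ is holomorphic and $O(M)$ in $(\tilde x',\tilde q)$. For real $\tilde x'$, the identity
\[
\eta=\Phi_t^*\eta-\int_0^t\Phi_{t'}^*[v,\eta]\,dt'
\]
shows the same in $(\tilde x,\tilde q)$. By (S), $\eta$ extends with bound $O(M)$ to a ball of radius $c\sigma$ about $z_0$. These extensions agree by the identity principle. \qed

\begin{theo}\label{bruno}
Under condition {\rm(B)}, the approximation is exact if and only if it is formally exact.
\end{theo}

\pf Assume formal exactness. Put $\sigma_j=\sigma_0\vartheta^j$, where $\sigma_0$ is small, $\vartheta=\min(c/8,1/16)$, and $c$ is the constant of lemma \ref{extend}. We construct analytic systems $\Theta^{(j)}$ equivalent to $\Theta^{(0)}=\Theta$. Each $\Theta^{(j),\e}$ will equal $\Theta_0+O(\e^{2^j})$, and will be holomorphic and uniformly bounded on $\{|\e|<\e_j\}\times B_{\sigma_j}$. For $j=0$ this holds if $\e_0$ is small.

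Let $m=2^j$ and $m\le k<2m$. Cauchy's inequality bounds the coefficients $\Theta_k$ of $\Theta^{(j),\e}$ by $C\e_j^{-k}$ on $B_{\sigma_j}$. Lemma \ref{formal} and (B) give solutions of $\delta\eta_k=-\Theta_k$ bounded on $B$ by $C\Omega(2m)\sigma_j^{-a}\e_j^{-k}$. Moreover,
\[
[v,\eta_k]=\po_k^\sharp dH'+\po'^\sharp dH_k
\]
is bounded by $C\sigma_j^{-1}\e_j^{-k}$ on $B_{\sigma_j/2}$. By lemma \ref{extend},
\[
|\eta_k|_{4\sigma_{j+1}}\le C_1\Omega(2m)\sigma_j^{-a}\e_j^{-k}.
\]
Define $\e_{j+1}<\e_j$ by
\[
(\e_{j+1}/\e_j)^m=\frac{\sigma_j^{a+2}}{C_1\,m\,\Omega(2m)} .
\]
For $|\e|<\e_{j+1}$, the field $\sum\e^k\eta_k$ is at most $\sigma_j^2$ on $B_{4\sigma_{j+1}}$. Its time-one flow maps $B_{\sigma_{j+1}}$ into $B_{\sigma_j}$, moves points by at most $\sigma_j^2$, and distorts norms by a factor at most $1+C\sigma_j$. Pulling back by it defines $\Theta^{(j+1)}$. The bounds stay uniform because $\prod(1+C\sigma_j)<\infty$.

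Finally, $\log(\e_j/\e_{j+1})\le2^{-j}(\log\Omega(2^{j+1})+C(j+1))$ is summable, so $\e_\infty=\lim\e_j>0$. The compositions of the flows are holomorphic in $|\e|<\e_\infty$ and uniformly close to the identity on $B$. Their Taylor coefficients stabilize to those of a formal equivalence, which therefore converges on $B$. Apply lemma \ref{fiber}. \qed

\subsection{The symplectic case}

Let $Z$ be symplectic, so that $Z'=T^*X$, and let $\mathcal I$ be the Euler field. For $\eta\in\V_k$, the form $\beta={\rm i}_\eta\omega$ satisfies $(k+1)\beta={\rm i}_{\mathcal I}d\beta+d\,{\rm i}_{\mathcal I}\beta$. So, up to a term controlled by $\delta\eta$, we have $\eta=v_f$ with $f$ homogeneous of degree $k+1$. Condition (B) then asks for a bound on $df$ in terms of $vf$, modulo first integrals.

On a flat torus of any signature, each nonzero Fourier mode of $f$ is the quotient of that of $vf$ by a linear form in $p$ whose norm is bounded below. The division costs one derivative, so (B) holds with $\Omega$ constant. This recovers the theorem of \cite{LS}. Their normal form is an analytic function of $H'$, and reduces to $H'$ when $H$ is composed with the inverse function.

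In negative curvature, the formal hypothesis can be replaced by a dynamical one.

\begin{cor}
Let $Z$ be symplectic, $n\ge2$, and $\gamma$ Riemannian of negative curvature. The approximation is exact if and only if, for every closed geodesic, the period of its continuation on $\{H=e\}$ is proportional to $e^{-1/2}$ for small $e>0$.
\end{cor}

\pf For a stable vector $\zeta$ we have $df(\zeta)=-\int_0^\infty d(vf)(D\Phi_t\zeta)\,dt$, and similarly for unstable vectors. So $d(f|_{SX})$ is bounded by $C\|vf\|_{C^1}$. If $f$ is odd, its mean on $SX$ is zero. If it is even, we remove the mean by subtracting a multiple of $|p|^{k+1}$. By homogeneity, (B) holds with $\Omega(k)=Ck$.

The condition on the periods is clearly necessary. Assume it. By Weinstein's Lagrangian neighborhood theorem, we may take $\po=\po'$. Let $H^\e=H'+\e^kH_k+\cdots$. A geodesic of length $\ell$ continues to an orbit of energy $e=\e^2/2$ and action $\e\ell-\e^{k+1}\oint H_k\,dt+\cdots$. The period is the derivative of the action in $e$, so $\oint H_k\,dt=0$.

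By \cite{CS}, on a closed negatively curved manifold a symmetric tensor with zero integral over all closed geodesics is a symmetrized covariant derivative. Thus $H_k=vf$ with $f$ a homogeneous polynomial, and a Hamiltonian flow removes $H_k$. By induction the approximation is formally exact, and theorem \ref{bruno} applies. \qed

\subsection{Sharpness}

Let $\lambda=\exp(2\pi i\vartheta)$ with $\vartheta$ irrational. Consider the system
\[
\po'=\partial_x\wedge\partial_p,\qquad H'=\tfrac12p^2,\qquad (x+1,p,q)\sim(x,p,\lambda q),\qquad q\in\C,
\]
with $X=\R/\mathbb Z$. Recall that $\vartheta$ is a Bruno number if $\sum_j2^{-j}\log\max_{1\le l\le2^j}|\lambda^l-1|^{-1}$ is finite.

\begin{prop}
For this approximation the following are equivalent: (i) $\vartheta$ is a Bruno number; (ii) condition {\rm(B)} holds; (iii) formal exactness implies exactness for every analytic system with this approximation.
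\end{prop}

\pf (i)$\Rightarrow$(ii). Write $\eta=\eta^x\partial_x+\eta^p\partial_p+\eta^q$, with $\eta^q$ tangent to $\C$. Up to sign, the components of $\delta\eta$ are $p\eta^p$, $\partial_x\eta^x+\partial_p\eta^p$, $\partial_x\eta^q$ and $\partial_p\eta^q$. So $\|\delta\eta\|_{C^2}$ controls $\eta^p$, $\partial_x\eta^x$, $\partial_x\eta^q$ and $\partial_p\eta^q$.

Decompose $\eta$ into modes $|l|\le k+2$ under rotations of $q$. A mode $l\ne0$ is multiplied by $\lambda^{\pm l}$ under $x\mapsto x+1$. It is therefore bounded by its $x$-derivative divided by $|\lambda^l-1|$. From the mode $l=0$ subtract $\eta^x(0,p,q)\partial_x+\eta^q(0,0,q)$, which lies in $\ker\delta$. This gives $\Omega(k)=Ck\max_{1\le l\le k+2}|\lambda^l-1|^{-1}$.

(ii)$\Rightarrow$(iii) is theorem \ref{bruno}.

(iii)$\Rightarrow$(i). Keep $\po'$ and $H'$, but glue near $q=0$ by the germ $q\mapsto\lambda q+q^2$. This germ is linearizable to any finite order. Interpolating such a linearization in $x$ shows that the new system is formally exact. An equivalence preserves the critical set $\{p=0\}$ and its foliation by the traces of the symplectic leaves. It therefore conjugates the holonomy $\lambda q+q^2$ to a rotation. The fixed point is then stable, hence holomorphically linearizable. By Yoccoz's theorem \cite{Yoccoz}, this happens only if $\vartheta$ is a Bruno number. \qed

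\end{document}
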